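# On the recovery of tree-sparse signals from $O(k)$ measurements in sublinear time

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the recovery of a vector indexed by a binary tree with $n$ nodes, when the error is compared with that of its best approximation on a rooted subtree with $k$ nodes. Known procedures either use $O(k)$ linear measurements and need time at least linear in $n$, or run in sublinear time and use of order $k\log(n/k)$ measurements. We prove that the two advantages are compatible. From $O(k/\epsilon^2)$ nonadaptive random measurements, our procedure attains the $\ell_2/\ell_2$ guarantee with factor $1+\epsilon$. Its decoding time is polynomial in $k$, $1/\epsilon$ and the number of bits of precision, and does not depend on $n$. A second procedure, suited to large $k$, uses $O(k)$ measurements and time $O(kn^\gamma)$ per bit of precision, for any fixed $\epsilon,\gamma>0$.

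**AMS subject classifications:** 94A12, 68W20.
**Keywords and phrases:** model-based compressed sensing, sparse recovery, spatial coupling, sublinear algorithms, tree structure.

## 1. Introduction

In compressed sensing, a vector $x\in\mathbb R^n$ has to be approximated from a few linear measurements $Ax$. A procedure is judged by the number of rows of $A$ and by the time its decoder takes. When $x$ is only known to be close to a vector with $k$ nonzero entries, both quantities are well understood. Of order $k\log(n/k)$ measurements are necessary (Price and Woodruff [21]). Gilbert, Li, Porat and Strauss [9] attained this number with decoding time $k\log^{O(1)}n$. Nakos and Song [18] lowered the time, and Fischer and Nakos [8] obtained $O(k\log n)$ for both quantities.

Many signals have more structure. The large wavelet coefficients of a piecewise smooth function, for instance, lie in a small rooted subtree of the dyadic tree. There are at most $4^k$ such subtrees of size $k$, and Baraniuk, Cevher, Duarte and Hegde [3] deduced that $O(k)$ measurements are enough. Their decoder is polynomial in $n$. Hegde, Indyk and Schmidt [10] made it nearly linear in $n$ when $k$ is not too large. Better tree projections were then given by Backurs, Indyk and Schmidt [2] and by Huang, Jin, Li and Wang [11]. All these decoders work on the whole tree.

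Sublinear decoders are known in related settings.

- Indyk and Price [12] use a number of measurements and a time that are linear in the size of the subtree. Their model, in $\ell_1$, consists of nonnegative vectors on trees of controlled width in which each entry is at least twice the sum of its children.
- Kyrillidis and Cevher [14] consider structured supports with $O(k\log(n/k))$ measurements.
- Cevher, Kapralov, Scarlett and Zandieh [5] point out the $\Omega(n)$ running time of model-based recovery. They overcome it for block sparsity, using adaptive Fourier samples.

For the tree model of [3] itself, it has remained open, as far as we know, whether a sublinear decoder can work from $O(k)$ measurements, or even from $o(k\log(n/k))$. The difficulty is that large entries may lie below long branches of zeros. A search from the root must therefore test the energy of entire subtrees. The tests at each depth suffer from the whole tail of $x$, which leads to $k$ measurements for each of the $\log n$ depths.

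We answer the question positively (Theorems 5.1 and 6.1). The construction has two parts.

Firstly, we separate the *shape* of the unknown subtree from the *addresses* of its nodes. Merging pairs of levels and replacing addresses by short random labels gives a problem of the same type and half the size. Its solution gives the shape, and the costs of the successive problems are summable. Hashed names and error-correcting codes have long been used in sparse recovery [9, 15, 20]. Here the names are arranged so that the tree survives the hashing.

Secondly, we recover the addresses once the shape is known. The energy of an entry must be shared between its ancestors, in proportions that are unknown when $A$ is drawn. We let the measurements reveal each address gradually, with a random delay at each depth. At every stage of decoding, a constant fraction of the unexplained energy then bears on one unknown piece of address at a time.

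Section 2 fixes the model and the notation, and Section 3 describes the procedure. Sections 4 and 5 state the localization and recovery results. Section 6 discusses them and treats large $k$. We conclude in Section 7, and the Appendix contains the proofs.

## 2. Model and definitions

### 2.1. Model

Let $V$ be the set of binary words of length at most $D$, where $D\ge1$, and let $n=|V|$. For words over any alphabet, the root is the empty word, $|u|$ is the length of $u$, and $u^{(j)}$ is its prefix of length $j$. A *subtree* is a nonempty set of words closed under taking prefixes. We write $e(T)=|T|-1$ for its number of edges.

All norms are Euclidean unless indicated. For $x\in\mathbb R^V$ and $1\le k\le n$, put
$$\operatorname{err}_k(x)=\min\{\|x_{T^c}\|:\ T\subseteq V\text{ a subtree},\ |T|\le k\}.$$
Given $0<\epsilon<1$, we look for a random matrix $A$ and a decoder with the following property. For each $x$ and each integer $R\ge1$, with probability at least $0.9$, the decoder computes from $Ax$ a vector $\hat x$ such that
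$$\|x-\hat x\|\le(1+\epsilon)\operatorname{err}_k(x)+2^{-R}\|x\|.\tag{2.1}$$
The precision $R$ is chosen by the decoder and does not affect $A$. The output is the list of nonzero entries of $\hat x$.

Arithmetic operations have unit cost, as does reading one of the random variables that define $A$. Section 6.3 shows how to store these variables.

The letters $C,c$ denote positive constants, absolute unless otherwise stated. We set
$$\ell=\lceil C_0\log_2(2k/\epsilon)\rceil,\qquad q=2^\ell,\qquad\Sigma=\{0,1\}^\ell,\qquad\Gamma=\Sigma^2,$$
where the constant $C_0$ is chosen after all the others. A quantity is *moderate* if it is at most $(2k/\epsilon)^C$ with $C$ independent of $C_0$. For $C_0$ large, $\ell$ and the moderate quantities are smaller than any prescribed positive power of $q$.

### 2.2. Definitions

**Definition 2.1.** *A map $\pi$ from $V$, or from a part of $V$, to a finite set defines the mass $\mu(u)=\sum_{\pi(v)=u}x_v^2$. A probe of $\mu$ is the vector*
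$$y_u=\sum_{\pi(v)=u}g_vx_v,$$
*where the $g_v$ are new independent $\mathcal N(0,1)$ variables.*

The $y_u$ are independent with law $\mathcal N(0,\mu(u))$, and a linear measurement of $y$ is a linear measurement of $x$. Every mass below arises in this way.

**Definition 2.2.** *To contract words by an integer $b\ge1$, draw $r$ uniformly in $\{1,\dots,b\}$ and call $0,r,r+b,r+2b,\dots$ the cut lengths. The contraction $\lfloor u\rfloor$ is the longest prefix of $u$ whose length is a cut length. We read its segments between consecutive cuts as new letters, the first being padded to length $b$.*

Images and preimages of subtrees under contraction are subtrees. Each positive integer is a cut length with probability $1/b$, so
$$\mathbb E\,e(\lfloor T\rfloor)=e(T)/b.\tag{2.2}$$

**Definition 2.3.** *A labelling is a map $\varphi$ between two finite trees of words that preserves lengths and prefixes. Let $\mu$ be a mass on its domain and let $W>0$. A subtree $H$ of the domain is faithful if*

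- *$\varphi$ is injective on $H$;*
- *$\mu(H^c)\le W$;*
- *$\mu(\varphi^{-1}(s)\setminus H)\le q^{-1/10}W$ for every label $s$.*

## 3. Construction of the recovery procedure

Words longer than $k$ belong to no subtree of size $k$, and we give them zero columns. Their energy is added both to $\|x-\hat x\|^2$ and to $\operatorname{err}_k(x)^2$. By Minkowski's inequality, (2.1) for the truncated vector implies (2.1) for $x$. Except in Theorem 6.1, we therefore assume $D\le k$.

### 3.1. Definition of the reduced problems

Let $\pi_0:V\to\Sigma^{\le k}$ be a contraction by $\ell$. Given $\pi_i$, contract by $2$ to get words over $\Gamma$. Then apply a uniformly random function $\varphi_i:\Gamma\to\Sigma$ to each letter:
$$\pi_{i+1}(v)=\varphi_i(\lfloor\pi_i(v)\rfloor)\in\Sigma^{\le k}.$$
All these random choices are independent.

Fix a subtree $T$ attaining $\operatorname{err}_k(x)$. Let $T_i=\pi_i(T)$ and let $\mu_i$ be the mass defined by $\pi_i$. Then $T_i$ is a subtree with at most $k$ nodes, and
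$$\mu_i(T_i^c)\le\operatorname{err}_k(x)^2,\qquad\mathbb E\,e(T_i)\le\frac{k}{2^i\ell}.\tag{3.1}$$

For large $i$, $T_i$ is just the root. The decoder starts there and works back to $i=0$ by two operations. *Lifting* undoes $\varphi_i$ on the relevant words (Proposition 4.3). *Pruning* reduces the resulting list of candidates (Proposition 4.1).

### 3.2. Algorithm

*Setup:*

- Put $\eta_i=10^{-3}(i+1)^{-2}$ and $\delta_i=c_0\epsilon\eta_i$, where $c_0$ is a small constant. Put
$$K_i=\Big\lfloor\frac{k}{2^i\ell\eta_i}\Big\rfloor,\qquad N_i=\Big\lfloor\frac{4001K_i}{\delta_i}\Big\rfloor,\qquad I=\min\{i:K_i=0\}.$$
- For each $i<I$, take the lifting measurements with parameters $(N_{i+1},\delta_i,\eta_i)$ and the pruning measurements with parameters $(K_i,\delta_i)$.
- Take one standard Gaussian measurement $\zeta$ of $x$. Take also $\Phi x$, where $\Phi$ is Gaussian with $O(k/\epsilon^2)$ rows.

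*Construction steps*, for each guess $W=2^j\zeta^2$ with $-2R-4\le j\le15$:

- Let $S_I$ consist of the root.
- For $i=I-1,\dots,0$:
  - lift $S_{i+1}$ to a set of words over $\Gamma$ and add all their prefixes;
  - let $U_i$ be the preimage of this subtree under the contraction by $2$;
  - prune $U_i$ to a subtree $S_i$, and abandon the guess if $e(S_i)>N_i$.
- Put $U(W)=\pi_0^{-1}(S_0)$. For an abandoned guess, $U(W)$ consists of the root.

*Return:*

- The output of model-based iterative hard thresholding (Lemma 8.1) applied to $\Phi x$, the model being the subtrees of $\bigcup_WU(W)$ with at most $k$ nodes.

### 3.3. Connection with spatial coupling

Lifting resembles a distributed coding problem. Each entry of $x$ is a transmitter that knows the letters on its own branch. It knows neither its power nor which letters the other transmitters share.

Spatially coupled codes are known to cope with unknown channels; see Kudekar, Richardson and Urbanke [13], Aref and Urbanke [1], and Yedla, Pfister and Narayanan [24]. Donoho, Javanmard and Montanari [7] analyse their use in compressed sensing at linear sparsity. We borrow from this literature the idea of a decoding front that advances through the measurements.

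Our delays are geometric, as in the graph decompositions of Linial and Saks [16]; see also Miller, Peng and Xu [17]. Their useful property is that the earliest of any number of delayed events is unique with constant probability. This permits a direct analysis, and no theorem on coupled codes is needed.

## 4. Localization result

In the three propositions below, $\delta,\eta\in(0,1]$, and $K,N,1/\delta,1/\eta$ are moderate. Words have length at most $k$, and the total mass is at most $4^RW$. The measurements do not depend on $x,T,H,S,U,W$ or $R$. The decoder is given $W$, $R$ and the set $U$ or $S$, and it runs in time $q^CR$.

We begin with pruning. It is the cost-complexity rule of Breiman, Friedman, Olshen and Stone [4], applied to estimated masses.

**Proposition 4.1.** *Let $K\ge1$, and let $T$ be a subtree with $e(T)\le K$ and $\mu(T^c)\le W$. Let $U$ be a subtree with $|U|\le q^3$. From $O(K\ell/\delta)$ measurements one can compute a subtree $S\subseteq U$ such that, with probability at least $1-1/q$,*
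$$e(S)\le4001K/\delta,\qquad\mu((T\cap U)\setminus S)\le\delta W.$$

The next proposition is the central one. It reads symbols attached to the nodes of a tree of known shape, at a cost of $O(1/\delta)$ measurements per bit.

**Proposition 4.2.** *Fix $p\in(0,1)$, on which the constants may depend. Let $\varphi$ be a labelling, $H$ a faithful subtree and $y$ a probe of $\mu$. Let $N\ge1$, and let $S$ be a subtree of labels with*
$$e(S)\le N,\qquad\mu(\varphi^{-1}(S^c))\le2W.$$
*Suppose that each nonempty word $v$ in the domain of $\varphi$ carries a symbol $\chi(v)$, on which the measurements may depend. Put $H_S=H\cap\varphi^{-1}(S)$.*

*In each of the two cases below, one can compute symbols $\hat\chi(s)$ for the nonempty $s\in S$ such that, with probability at least $1-p$,*
$$\sum_{u\in H_S,\ u\ \mathrm{misread}}y_u^2\le C\delta W.\tag{4.1}$$

*(a) The symbols are bits and $O(N/\delta)$ measurements of $y$ are used. A word $u$ is misread if $\hat\chi(\varphi(v))\ne\chi(v)$ for one of its $\ell$ longest nonempty prefixes $v$.*

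*(b) The symbols belong to $\Sigma^\ell$ and $O(N\ell^2/\delta)$ measurements of $y$ are used. A word $u$ is misread if $\hat\chi(\varphi(v))\ne\chi(v)$ for some nonempty prefix $v$.*

Part (a) handles nearby ancestors. Part (b) handles ancestors at any distance but needs long symbols. Together they give the lifting step.

**Proposition 4.3.** *Let $\mu$ be a mass on $\Gamma^{\le k}$, and let $T$ be a subtree with $|T|\le k$ and $\mu(T^c)\le W$. Let $\varphi:\Gamma\to\Sigma$ be uniformly random and act letter by letter. Let $S$ be a random subtree of $\Sigma^{\le k}$ such that $(\varphi,S)$ is independent of the other random choices of this step.*

*From $O(N\ell/(\delta\eta))$ measurements one can compute words $\psi(s)\in\Gamma^{|s|}$, $s\in S$, with the following property. Outside an event of probability $\eta$, the conditions $e(S)\le N$ and $\mu(\varphi^{-1}(S^c))\le2W$ imply*
$$\mu\{u\in T:\ \varphi(u)\in S,\ \psi(\varphi(u))\ne u\}\le C\delta W.$$

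Alternating the two operations locates almost all the energy of $T$.

**Theorem 4.1.** *The lifting and pruning steps of Section 3.2 use $O(k/\epsilon^2)$ measurements in total. For every $W>0$, the subtree $U(W)$ is computed in time $q^CR$ and has at most $q^2$ nodes. If $W\ge\operatorname{err}_k(x)^2+4^{-R}\|x\|^2$, then with probability at least $0.99$*
$$\|x_{T\setminus U(W)}\|^2\le\epsilon W/8.$$

## 5. Recovery result

After localization, the decoder of [3] only has to run on a set of polynomial size. This gives our main result.

**Theorem 5.1.** *There is an absolute constant $C$ with the following property. For all $k\le n$ and $0<\epsilon<1$, the procedure of Section 3.2 uses at most $Ck/\epsilon^2$ nonadaptive linear measurements and decodes in time $(2k/\epsilon)^CR^2$. Its output is supported on a subtree with at most $k$ nodes. For each $x\in\mathbb R^V$ and $R\ge1$, it satisfies (2.1) with probability at least $0.9$.*

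**Remark 5.1.** *No assumption is made on the signs or sizes of the entries. In particular, all the internal nodes of the best subtree may carry the value zero.*

**Remark 5.2.** *If the entries are integers bounded by $n^{O(1)}$, the choice $R=O(\log(n/\epsilon))$ removes the additive term in (2.1), after rescaling $\epsilon$. Indeed, either $\operatorname{err}_k(x)\ge1$, or $\operatorname{err}_k(x)=0$ and rounding $\hat x$ gives $x$.*

## 6. On the performances of the procedure

### 6.1. Consequences of the previous results

For fixed $\epsilon$, the order of the number of measurements is optimal. Take $x$ standard Gaussian on a fixed subtree with $k$ nodes. With fewer than $k$ measurements, a one-dimensional component of $x$ is independent of the data. The probability of (2.1) then tends to $0$ as $R\to\infty$.

The table compares the procedures for a constant approximation factor and $R=O(\log n)$.

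| Procedure | Measurements | Decoding time |
|---|---|---|
| Tree model [3, 10] | $O(k)$ | $\Omega(n)$ |
| Unstructured sparsity [9, 18] | $O(k\log(n/k))$ | $k\log^{O(1)}n$ |
| Unstructured sparsity [8] | $O(k\log n)$ | $O(k\log n)$ |
| Theorem 5.1 | $O(k)$ | $k^{O(1)}\log^2n$ |
| Theorem 6.1 | $O(k)$ | $O(kn^\gamma)$ |

### 6.2. A result for large subtrees

The exponent in Theorem 5.1 is large, and the time is sublinear only for $k\le n^c$. A simpler procedure covers larger $k$. It searches from the root, in the manner of [12, 18], through a bounded number of thick levels.

**Theorem 6.1.** *Fix $\epsilon,\gamma\in(0,1)$. For all $k\le n$, there is a procedure with $O_{\epsilon,\gamma}(k)$ nonadaptive measurements and decoding time $O_{\epsilon,\gamma}(kn^\gamma R)$. Its output has at most $4k$ nonzero entries and, for each $x$ and $R\ge1$, satisfies (2.1) with probability at least $0.9$.*

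**Corollary 6.1.** *For fixed $\epsilon,\beta\in(0,1)$ and $R=O(\log n)$, recovery from $O(k)$ measurements in time $o(n)$ is possible for every $k\le n^{1-\beta}$.*

### 6.3. On the storage of the random choices

The decoder of Theorem 5.1 never reads the variables $g_v$ of the probes. The functions $\varphi_i$, the cuts and the delays have descriptions of size $q^C$. Hashing into buckets needs only pairwise independence.

There remain the Gaussian arrays of Lemma 8.1 and Proposition 4.2(b). In each case, the success event in the proof depends only on the restriction of the array to a subspace of dimension $d\le q^CR$. This subspace is independent of the array. It is spanned by the measured vector and the coordinates that an error-free run reads.

Replace such an array, with $m$ rows, by $\Phi'P$. Here $\Phi'$ is Gaussian with $Q$ columns, and $P$ sends each coordinate to one of $Q$ buckets with a random sign, using four-wise independent choices. On the subspace, $\mathbb E\|P^{\mathsf T}P-\mathrm{Id}\|_F^2\le2d^2/Q$ (Nelson and Nguyen [19]). By Pinsker's inequality for Gaussian laws, the law of the restriction changes by at most $Cd\sqrt{m/Q}$ in total variation.

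Taking $Q=(qR)^C$ makes the total change negligible. Hence, if $R$ is bounded in advance, the memory of the decoder is also polynomial in $k$, $1/\epsilon$ and $R$.

## 7. Conclusion

The saving in measurements that the tree model offers does not require the decoder to visit the whole tree. The shape of the subtree can be found recursively, and its addresses can then be read at a constant cost per bit. We do not know whether $O(k)$ measurements are compatible with decoding time $k\log^{O(1)}n$, and we have not optimized the dependence on $\epsilon$.

## 8. Appendix

### 8.1. Tools

We use four known facts.

**(F1)** ([23], Chapter 4.) Let $\Phi$ have $m$ rows and independent $\mathcal N(0,1/m)$ entries. Fix $\theta\in(0,1)$ and a subspace of dimension $d$. With probability at least $1-2e^{Cd-c\theta^2m}$, all $a,b$ in the subspace satisfy $|\langle\Phi a,\Phi b\rangle-\langle a,b\rangle|\le\theta\|a\|\|b\|$.

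**(F2)** (Bernstein's inequality; [23], Chapter 2.) Let $(X_g,Z_g)$ be independent centred Gaussian pairs with $\operatorname{Var}X_g\operatorname{Var}Z_g\le s_g^2$. Then
$$\mathbb P\Big(\Big|\sum_g(X_gZ_g-\mathbb EX_gZ_g)\Big|\ge t\Big)\le2\exp\Big(-c\min\Big\{\frac{t^2}{\sum s_g^2},\frac t{\max s_g}\Big\}\Big).$$

**(F3)** (Count-Sketch [6].) From $O(B\ell)$ random measurements of a vector $Y$, one can estimate any coordinate $Y_s$. For any set $S$ with $|S|\le B$, the squared error is at most $\|Y_{S^c}\|^2/B$ with probability at least $1-2^{-\ell}$.

**(F4)** (Good codes [22].) There are an integer $C_1\ge1$ and $\alpha\in(0,1)$ such that, for every $L$, messages of $L$ bits can be encoded in $C_1L$ bits and decoded in polynomial time from any fraction at most $\alpha$ of errors.

The first lemma is model-based iterative hard thresholding [3], in the form that we need.

**Lemma 8.1.** *Let $\mathcal M$ be a family of sets of at most $s$ coordinates, all contained in a set $U$. Fix a vector $Y$, a set $\Omega^*\in\mathcal M$ and $\theta\in(0,1]$. Put*
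$$w=Y_{(\Omega^*)^c},\qquad r=\theta(\|w\|+2^{-R}\|Y\|).$$
*From $C\theta^{-2}(s+\log|\mathcal M|+\log(1/p))$ or more Gaussian measurements of $Y$, one can compute $\hat\Omega\in\mathcal M$ and $\hat Y$ supported on $\hat\Omega$ such that, with probability at least $1-p$,*
$$\|Y_{\Omega^*\setminus\hat\Omega}\|\le\|Y_{\hat\Omega\setminus\Omega^*}\|+r,\qquad\|Y-\hat Y\|\le\|w\|+r.$$
*The decoder reads only the columns in $U$ and performs $R+1$ projections onto the model.*

*Proof.* Start from $z_0=0$. Put $h_t=z_t+(\Phi^{\mathsf T}\Phi(Y-z_t))_U$, choose $\Omega_t\in\mathcal M$ maximizing $\|(h_t)_\Omega\|$, and put $z_{t+1}=(h_t)_{\Omega_t}$.

Apply (F1), with $\theta/6$, to the $|\mathcal M|^2$ subspaces spanned by $w$ and the coordinates in $\Omega^*\cup\Omega\cup\Omega'$. With probability at least $1-p$, for all $t$,
$$\Delta_t:=\max_{\Omega\in\mathcal M}\|(h_t-Y)_\Omega\|\le\frac\theta6\|Y-z_t\|.$$

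By the choice of $\Omega_t$, we have $\|(h_t)_{\Omega^*\setminus\Omega_t}\|\le\|(h_t)_{\Omega_t\setminus\Omega^*}\|$. Hence
$$\|Y_{\Omega^*\setminus\Omega_t}\|\le\|Y_{\Omega_t\setminus\Omega^*}\|+2\Delta_t.$$
Minkowski's inequality gives $\|Y_{\Omega_t^c}\|\le\|w\|+2\Delta_t$, and so
$$\|Y-z_{t+1}\|\le\|w\|+3\Delta_t\le\|w\|+\tfrac12\|Y-z_t\|.$$
It follows that $\|Y-z_R\|\le2\|w\|+2^{-R}\|Y\|$ and $3\Delta_R\le r$. Take $\hat\Omega=\Omega_R$ and $\hat Y=z_{R+1}$. $\square$

**Lemma 8.2.** *Let $\mu$ be a mass and $T$ a set with $|T|\le B/100$ and $\mu(T^c)\le W$. For odd $\rho$, $B\rho$ measurements give estimates $\tilde\mu(v)$ such that each $v$ satisfies, with probability at least $1-2e^{-\rho/4}$,*
$$\tilde\mu(v)\ge\mu(v),\qquad\text{and}\qquad\tilde\mu(v)\le2000(\mu(v)+W/B)\ \text{ if }v\notin T.$$

*Proof.* Hash the coordinates of a probe into $B$ buckets and measure the sum in each bucket. Let $Z$ be the sum in the bucket of $v$. Given the hash, $Z$ is centred Gaussian with variance at least $\mu(v)$, so $\mathbb P(100Z^2<\mu(v))\le0.08$.

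If $v\notin T$, its bucket meets $T$ with probability at most $0.01$. The contribution of $T^c$ to $Z$ has second moment at most $\mu(v)+W/B$. Hence $\mathbb P(Z^2>20(\mu(v)+W/B))\le0.06$.

Let $\tilde\mu(v)$ be the median of $\rho$ independent copies of $100Z^2$, and apply Hoeffding's inequality. $\square$

**Lemma 8.3.** *Let $T$ be a subtree with $|T|\le k$ and $\mu(T^c)\le W$, all words having length at most $k$. Let $\varphi$ be a random labelling under which any two distinct words have the same label with probability at most $1/q$. With probability at least $1-3q^{-1/20}$, some faithful subtree contains $T$.*

*Proof.* Let $H$ consist of $T$ and all the prefixes of words $u\notin T$ with $\mu(u)\ge q^{-1/4}W$. Then $|H|\le k+(k+1)q^{1/4}\le q^{0.3}$. Thus $\varphi$ is injective on $H$ except with probability $q^{-0.4}$. Moreover,
$$\mathbb E\sum_s\mu(\varphi^{-1}(s)\setminus H)^2\le\sum_{u\notin H}\mu(u)^2+\frac{W^2}q\le2q^{-1/4}W^2.$$
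By Markov's inequality, the sum exceeds $q^{-1/5}W^2$ with probability at most $2q^{-1/20}$. $\square$

### 8.2. Proofs of Propositions

*Proof of Proposition 4.1.* Put $\lambda=\delta W/K$. Apply Lemma 8.2 with $B=\lceil4000K/\delta\rceil$ and $\rho=O(\ell)$. With probability at least $1-1/q$, its conclusions hold on all of $U$.

Let $S$ maximize $\tilde\mu(S)-\lambda|S|$ among the subtrees of $U$. It is computed in one pass from the leaves to the root. Comparison with $S\cup(T\cap U)$ gives
$$\mu((T\cap U)\setminus S)\le\tilde\mu((T\cap U)\setminus S)\le\lambda K=\delta W.$$
Comparison with $S\cap T$ gives
$$\lambda|S\setminus T|\le\tilde\mu(S\setminus T)\le2000W+\tfrac\lambda2|S\setminus T|.$$
Hence $|S\setminus T|\le4000K/\delta$. $\square$

*Proof of Proposition 4.2(a).* Give each word $u$ the index
$$\iota(u)=\big(\varphi(u),\ (\chi(u^{(j)}))_{\max(0,|u|-\ell)<j\le|u|}\big).$$
We measure the vector $Y_i=\sum_{\iota(u)=i}y_u$. Write $Y=Y'+Y''$, where $Y'$ collects the words of $H$ and $Y''$ the others.

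Let $U$ be the set of pairs $(s,\omega)$ with $s\in S$ and $\omega\in\{0,1\}^{\min(\ell,|s|)}$. An assignment $\beta$ of bits to the nonempty words of $S$ defines a set $\Omega_\beta\subseteq U$. This set contains one pair $(s,\omega)$ for each $s$, where $\omega$ lists the bits of the last $\min(\ell,|s|)$ nonempty prefixes of $s$. There are at most $2^N$ such sets, each of size at most $N+1$.

Projection onto this model is a dynamic program on the at most $(N+1)q$ states $(s,\omega)$. Indeed, once $\omega$ is fixed, the subtrees below the children of $s$ are optimized separately.

Put $\beta^*(\varphi(v))=\chi(v)$ for nonempty $v\in H_S$, and $\beta^*=0$ elsewhere. This is well defined because $\varphi$ is injective on $H$. Let $\Omega^*=\Omega_{\beta^*}$. Since $H_S$ is a subtree, $\iota(H_S)\subseteq\Omega^*$. Thus $Y'_U$ is supported on $\Omega^*$, and its entries are the $y_u$ with $u\in H_S$. Also,
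$$\mathbb E\|Y_{(\Omega^*)^c}\|^2\le3W,\qquad\mathbb E\|Y''_U\|^2\le(N+1)q^{-1/10}W\le\delta W,\qquad\mathbb E\|Y\|^2\le4^RW.$$
With probability at least $1-p/2$, none of these squared norms exceeds $6/p$ times its bound.

Apply Lemma 8.1 with $\theta=\sqrt\delta$ and failure probability $p/2$. Let $\hat\chi$ be the assignment defining $\hat\Omega$. A word $u\in H_S$ is misread exactly when $\iota(u)\in\Omega^*\setminus\hat\Omega$, and $Y'$ vanishes on $\hat\Omega\setminus\Omega^*$. The square root of the sum in (4.1) is therefore
$$\|Y'_{\Omega^*\setminus\hat\Omega}\|\le2\|Y''_U\|+\sqrt\delta\big(\|Y_{(\Omega^*)^c}\|+2^{-R}\|Y\|\big)\le C\sqrt{\delta W}.\qquad\square$$

*Proof of Proposition 4.2(b).* A symbol consists of $\ell$ *chunks*, each in $\Sigma$. Put $m_0=\lceil C_2N\ell/\delta\rceil$, where $C_2$ is large depending on $p$. For $g\le m_0$ and $j\le\max(k,N)$, draw independent delays
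$$d_{g,j}=\max(\ell-G_{g,j},0),\qquad\mathbb P(G_{g,j}=i)=2^{-i-1}\quad(i\ge0).$$

For $1\le t\le2\ell$, let $\iota_{g,t}(u)$ consist of $\varphi(u)$ and, for each $1\le j\le|u|$, the first $t-d_{g,j}$ chunks of $\chi(u^{(j)})$. This means no chunk if $t-d_{g,j}\le0$, and all of them if $t-d_{g,j}\ge\ell$. We measure
$$Z_{g,t}=\sum_uy_u\,\xi_{g,t}(\iota_{g,t}(u)),$$
where the $\xi_{g,t}(i)$ are independent $\mathcal N(0,1)$ variables.

We also take a Count-Sketch, with $B=O(N/\delta)$, of the vector $Y_s=\sum_{\varphi(u)=s}y_u$. The total number of measurements is $O(N\ell^2/\delta)$.

*STEP 1: the delays.* Let $f\in(\{1,\dots,\ell\}\cup\{\infty\})^N$ have a finite coordinate. Say that $g$ *isolates* $f$ if $j\mapsto f_j+d_{g,j}$ has a unique minimizer.

Consider first $f_j+\ell-G_{g,j}$. Given an outcome, add $1$ to $G_{g,j}$ at the smallest minimizer $j$. In the new outcome, $j$ is the only minimizer. This map on outcomes is therefore injective, and it divides probabilities by $2$. So the minimizer is unique with probability at least $1/2$.

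Truncation changes one of the $N$ delays with probability at most $N/q\le1/8$. Hence $g$ isolates $f$ with probability at least $3/8$. By Hoeffding's inequality and a union bound, except with probability $(\ell+1)^Ne^{-m_0/32}\le1/q$,
$$\text{every such }f\text{ is isolated by at least }m_0/4\text{ values of }g.\tag{8.1}$$

*STEP 2: the amplitudes.* Put $\tau^2=\delta W/N$. Let $\iota$ be either $\varphi$ or one of the maps $\iota_{g,t}$, and put
$$z_i=\sum_{u\notin H,\ \iota(u)=i}y_u.$$
The $z_i$ are independent centred Gaussian variables. By faithfulness, their variances are at most $q^{-1/10}W$ and sum to at most $W$. Fourth moments give
$$\mathbb P(\|z\|^2>2W)\le2q^{-1/10},\qquad\mathbb P(\|z\|_\infty>\tau)\le3q^{-1/10}(N/\delta)^2.$$

There are $2\ell m_0+1$ maps. So, for $C_0$ large, with probability at least $1-p/4$,
$$\|z\|^2\le2W\quad\text{and}\quad\|z\|_\infty\le\tau\qquad\text{for all these maps}.\tag{8.2}$$
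By Markov's inequality, with probability at least $1-p/4$,
$$\sum_{u\in H\setminus H_S}y_u^2\le8W/p.\tag{8.3}$$
On these events $\|Y_{S^c}\|^2\le CW$. By (F3), except with probability $(N+1)/q$, we obtain estimates with $|\hat Y_s-Y_s|\le\tau$ for all $s\in S$.

If $s=\varphi(u)$ with $u\in H$, call $u$ the *owner* of $s$ and put $y(s)=y_u$. If $s$ has no owner, put $y(s)=0$. Then
$$|\hat Y_s-y(s)|\le2\tau\qquad(s\in S).\tag{8.4}$$
Call $s\in S$ *active* if $|\hat Y_s|\ge10\tau$. An active label has an owner, whose prefixes own the prefixes of $s$.

From now on we condition on $y$, the delays and the Count-Sketch, and we assume (8.1)–(8.4). Only the variables $\xi$ remain random.

*STEP 3: the decoder.* For each nonempty $v\in S$, the decoder keeps a counter $F_v\in\{0,\dots,\ell\}$, initially $0$. It also keeps a guess for the first $F_v$ chunks of the symbol of the owner of $v$.

An active label is *pending* if one of its nonempty prefixes has a counter smaller than $\ell$. Otherwise it is *finished*. Put
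$$\Lambda=\sum_{s\ \mathrm{pending}}\hat Y_s^2.$$
If $\Lambda\le\delta W$, the decoder completes its guesses arbitrarily and stops.

Suppose that $\Lambda>\delta W$. Each pending $s$ has length at most $N$. Put $f_j(s)=F_{s^{(j)}}+1$ if $j\le|s|$ and $F_{s^{(j)}}<\ell$, and put $f_j(s)=\infty$ otherwise.

For $v$ with $F_v<\ell$, let $A_g(v)$ be the set of pending $s$ that have $v$ as a prefix and for which $|v|$ is the unique minimizer of $f_j(s)+d_{g,j}$. By (8.1),
$$\sum_v\sum_g\sum_{s\in A_g(v)}\hat Y_s^2\ge\frac{m_0\Lambda}4.$$
The decoder selects the $v$ with the largest contribution. Writing $a_g=\sum_{s\in A_g(v)}\hat Y_s^2$, we have
$$a:=\sum_ga_g\ge\frac{m_0\Lambda}{4N},\qquad a_g\le\Lambda.\tag{8.5}$$

Put $t_g=F_v+1+d_{g,|v|}\in[1,2\ell]$. Let $s\in A_g(v)$, and consider the index $\iota_{g,t_g}$ of its owner. At a depth $j\ne|v|$, either the counter equals $\ell$ or $t_g-d_{g,j}\le F_{s^{(j)}}$. Thus the index contains exactly one chunk that has not been guessed, namely chunk $F_v+1$ at $v$.

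Let $i_g(s,h)$ be the index obtained from the current guesses by giving this chunk the value $h\in\Sigma$. Put
$$X_g(h)=\sum_{s\in A_g(v)}\hat Y_s\,\xi_{g,t_g}(i_g(s,h)).$$
For a finished label $s$, the guesses determine the whole index $i_g(s)$ of its owner. Put
$$\tilde Z_g=Z_{g,t_g}-\sum_{s\ \mathrm{finished}}\hat Y_s\,\xi_{g,t_g}(i_g(s)).$$
The decoder guesses the value $h$ maximizing $\sum_gX_g(h)\tilde Z_g$, increases $F_v$ by one, and repeats. There are at most $N\ell$ rounds, each of cost $q^C$.

*STEP 4: correctness.* The sequence of selected nodes depends on $\hat Y$ and the delays, but not on the guesses. It is therefore fixed under our conditioning. The first error, if there is one, also occurs in the run where every round is supplied with the correct earlier chunks. It suffices to bound the error probability of each round of that run.

Write $\tilde Z_g=\sum_ir_i\xi_{g,t_g}(i)$. The vector $r$ is the sum of the vector $z$ in (8.2) and a vector with at most one nonzero entry per label. By (8.4), the absolute value of this entry is at most

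- $2\tau$ for a finished label;
- $12\tau$ for an inactive label of $S$;
- $1.2|\hat Y_s|$ for a pending label.

The labels outside $S$ are controlled by (8.3). Hence
$$\operatorname{Var}\tilde Z_g=\|r\|^2\le C(\Lambda+W).$$

Let $h^*$ be the true chunk and let $h\ne h^*$. For $s\in A_g(v)$, (8.2) and (8.4) give
$$|r_{i_g(s,h^*)}-\hat Y_s|\le3\tau,\qquad|r_{i_g(s,h)}|\le\tau.$$
Since $\tau\le|\hat Y_s|/10$, it follows that
$$\mathbb E\big[(X_g(h^*)-X_g(h))\tilde Z_g\big]\ge0.6\,a_g.$$
The indices involved are distinct, so $\operatorname{Var}(X_g(h^*)-X_g(h))=2a_g$. Different values of $g$ use independent rows.

By (F2) and (8.5), the score of $h$ reaches that of $h^*$ with probability at most
$$2\exp\Big(-\frac{ca}{\Lambda+W}\Big)\le2\exp\Big(-\frac{cm_0\delta}{8N}\Big)\le q^{-2},$$
for $C_2$ large. We used $\Lambda/(\Lambda+W)\ge\delta/2$. A union bound over $h$ and the rounds shows that all guesses are correct, except with probability $N\ell/q$.

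In that case, the label of a misread word is either inactive or still pending when the decoder stops. The sum in (4.1) is then at most
$$144(N+1)\tau^2+1.44\,\delta W\le C\delta W.$$
The failure probabilities add up to at most $p$. $\square$

*Proof of Proposition 4.3.* We perform the following construction for each $b\in\{1,\ell,\ell^2\}$.

Contract $\Gamma^{\le k}$ and $\Sigma^{\le k}$ by $b$, with the same new cuts. Write $\mu_b,T_b,S_b$ for the contracted mass and subtrees. The map $\varphi$ induces a labelling of the contracted trees, under which distinct words collide with probability at most $1/q$. Put $N_b=\lfloor10N/(b\eta)\rfloor$.

Suppose that the two conditions on $S$ hold. By (2.2) and Lemma 8.3, outside an event of probability $\eta/10+3q^{-1/20}$, we have $e(S_b)\le N_b$ and $T_b$ lies in a faithful subtree. Moreover $\mu_b(\varphi^{-1}(S_b^c))\le2W$, because $\varphi(u)\in S$ implies $\varphi(\lfloor u\rfloor)\in S_b$. We condition on $\varphi$, $S$ and the cuts. If $N_b=0$, there is nothing to decode and no measurement is taken.

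The last segment of a nonempty contracted word has $2\ell b$ bits. Encode it by (F4), and split the codeword into $J$ symbols of equal length.

- For $b\in\{1,\ell\}$, take $J=2C_1\ell b$ single bits and use Proposition 4.2(a).
- For $b=\ell^2$, take $J=2C_1\ell$ symbols of $\ell^2$ bits and use Proposition 4.2(b).

For each of the $J$ positions, run an independent instance of that proposition with its own probe, with $N_b$ in place of $N$, and with $p=\alpha/6$. In both cases the total number of measurements is $O(\ell bN_b/\delta)=O(N\ell/(\delta\eta))$. At each nonempty node of $S_b$, apply the decoder of (F4) to the $J$ symbols obtained. This gives an estimated segment.

Say that $u$ *fades* in an instance if $y_u^2<(\alpha/6)^2\mu_b(u)$. This has probability at most $\alpha/6$. By Chernoff's bound, except with probability $(k+1)e^{-\alpha J/18}\le\eta/10$, at most $\alpha J/3$ instances fail and each $u\in T_b$ fades in at most $\alpha J/3$ instances.

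Call $u\in T_b\cap\varphi^{-1}(S_b)$ *bad* if one of its relevant segments is wrongly estimated. The relevant segments are the last $\ell$ when $b\in\{1,\ell\}$, and all of them when $b=\ell^2$.

A bad word is misread in more than $\alpha J$ instances. At least $\alpha J/3$ of these satisfy (4.1) and are instances in which it does not fade. Summing (4.1) over the successful instances gives
$$\frac{\alpha J}3\Big(\frac\alpha6\Big)^2\mu_b(\text{bad words})\le CJ\delta W.$$
Thus the bad words have mass at most $C\delta W$.

It remains to assemble $\psi(s)$. Write $s_b$ for the contraction of $s$ by $b$, and measure lengths in the original letters, so that $|s|-b<|s_b|\le|s|$.

- Letters at positions at most $|s_{\ell^2}|$ are taken from the construction with $b=\ell^2$.
- The remaining positions at most $|s_\ell|$ lie in the last $\ell$ segments of $s_\ell$. Their letters are taken from the construction with $b=\ell$.
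- The other positions are among the last $\ell$. Their letters are taken from the construction with $b=1$.

Let $u\in T$ with $\varphi(u)\in S$. Then $\psi(\varphi(u))=u$ unless one of its three contractions is bad, and such words have mass at most $C\delta W$. The total failure probability is at most $3(\eta/5+3q^{-1/20})\le\eta$. $\square$

### 8.3. Proof of Theorem 4.1

*STEP 1: the cost.* We have $I=O(\log(2k))$, and $K_i,N_i,1/\delta_i,1/\eta_i$ are moderate for $i\le I$. Level $i$ uses at most
$$C\Big(\frac{N_{i+1}\ell}{\delta_i\eta_i}+\frac{K_i\ell}{\delta_i}\Big)\le C\,\frac{(i+1)^8}{2^i}\,\frac k{\epsilon^2}$$
measurements. The sum over $i$ is $O(k/\epsilon^2)$.

As long as the guess is not abandoned, $|U_i|\le(N_{i+1}+1)(k+1)(q+1)\le q^3$. Also $|U(W)|\le(N_0+1)q\le q^2$. The time bound follows.

*STEP 2: the lost energy.* By (3.1), $e(T_i)\le K_i$ except with probability $\eta_i$. Put $L_i=\mu_i(T_i\setminus S_i)$. We show by downward induction that, outside the failure events,
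$$e(S_i)\le N_i,\qquad L_i\le C\sum_{j=i}^{I-1}\delta_jW\le\epsilon W/8.\tag{8.6}$$
The last inequality determines $c_0$. For $i=I$, both $T_I$ and $S_I$ consist of the root.

Assume (8.6) at level $i+1$. Then
$$\mu_{i+1}(S_{i+1}^c)\le W+L_{i+1}\le2W.$$
Condition on $\pi_i$ and on the following contraction by $2$. The function $\varphi_i$ is still uniform, and $(\varphi_i,S_{i+1})$ is independent of the other random choices in the lifting at level $i$. Proposition 4.3 therefore applies to the contractions of $\mu_i$ and $T_i$.

If $u\in T_i\setminus U_i$, then either $\varphi_i(\lfloor u\rfloor)\in T_{i+1}\setminus S_{i+1}$, or $\lfloor u\rfloor$ was lifted incorrectly. Hence
$$\mu_i(T_i\setminus U_i)\le L_{i+1}+C\delta_iW.$$
The random choices in the pruning at level $i$ are independent of $U_i$. Proposition 4.1 gives $e(S_i)\le N_i$ and adds at most $\delta_iW$ to the loss. This proves (8.6) at level $i$.

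The total failure probability is at most $\sum_{i\le I}(2\eta_i+1/q)\le3\sum_i\eta_i<0.01$. Finally, $\|x_{T\setminus U(W)}\|^2\le L_0$. $\square$

### 8.4. Proof of Theorem 5.1

We may assume $x\ne0$; the decoder returns $0$ when $\zeta=0$. Put
$$\omega=\operatorname{err}_k(x)^2+4^{-R}\|x\|^2.$$
With probability at least $0.98$, we have $\|x\|/100\le|\zeta|\le3\|x\|$. Condition on such a $\zeta$. Then $2^{-2R-4}\zeta^2\le\omega\le2^{15}\zeta^2$, so one of the guesses satisfies $\omega\le W<2\omega$.

Let $U=\bigcup_WU(W)$. Theorem 4.1, applied to this one guess, gives $\|x_{T\setminus U}\|^2\le\epsilon\omega/4$ with probability at least $0.99$. Consequently,
$$\|x_{(T\cap U)^c}\|\le(1+\epsilon/8)\operatorname{err}_k(x)+2^{-R-1}\|x\|.\tag{8.7}$$

The subtree $U$ is independent of $\Phi$. It has at most $4^k$ subtrees with at most $k$ nodes, and $T\cap U$ is one of them. Apply Lemma 8.1 with $\Omega^*=T\cap U$, $\theta=\epsilon/4$ and $p=0.01$. This uses $O(k/\epsilon^2)$ rows and gives
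$$\|x-\hat x\|\le(1+\epsilon/4)\|x_{(T\cap U)^c}\|+\tfrac142^{-R}\|x\|.\tag{8.8}$$
Together, (8.7) and (8.8) imply (2.1).

There are $O(R)$ guesses, each costing $q^CR$, and $|U|=O(Rq^2)$. A projection costs $O(|U|k^2)$, by the dynamic program that records the best subtree of each size at each node. The total time is $q^CR^2$, as claimed. $\square$

### 8.5. Proof of Theorem 6.1

Here the constants may depend on $\epsilon$ and $\gamma$. We keep the notation $T$ and $\omega$, and again assume $x\ne0$.

*STEP 1: the candidates.* Contract by $b=\lceil\gamma D/4\rceil$. The contracted tree has bounded depth. Each fibre of the contraction is a binary tree with fewer than $2^b$ nodes.

Put $K=\lfloor50k/b\rfloor$. By (2.2), $T'=\lfloor T\rfloor$ has at most $K$ edges with probability at least $0.98$. We always keep the root, and if $K=0$ we keep nothing else.

Otherwise put $\delta=\epsilon/4$ and $\lambda=\delta\omega/K$. Let $\nu(v)$ be the total mass of the contracted word $v$ and its descendants. At each positive depth, $\nu$ is a mass whose total outside $T'$ is at most $\omega$.

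Apply Lemma 8.2 at each depth, with $B=\lceil4000K/\delta\rceil$ and $\rho=O(D)$. This uses $O(KD)=O(k)$ measurements. With probability at least $0.99$, the conclusions hold at every node.

A node outside $T'$ with $\tilde\nu(v)>\lambda$ has $\nu(v)>\lambda/4000$. So at most $L=\lceil4001K/\delta\rceil$ nodes at each depth have an estimate above $\lambda$.

Going down from the root, keep at each depth the $L$ children of kept nodes with the largest estimates, or all of them if there are fewer. Since $\nu$ is nonincreasing along branches, induction shows that every node with $\nu(v)>\lambda$ is kept. The union $U$ of the $O(k)$ kept fibres therefore satisfies $\|x_{T\setminus U}\|^2\le K\lambda=\epsilon\omega/4$, and (8.7) holds.

*STEP 2: the values.* Put $\kappa=\min(k,C2^bD)$, with $C$ a large integer. Assign all the fibres independently and uniformly to $M=\lceil k/\kappa\rceil$ groups. With probability at least $0.99$, each group contains at most $2\kappa$ nodes of $T$ and $O(\kappa)$ kept fibres. This is immediate if $M=1$. Otherwise it follows from Chernoff's bound, since a fibre contributes at most $2^b$ nodes and $M\le n$.

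In each group, take as model the sets of at most $2\kappa$ nodes of $U$ that meet each fibre in the empty set or in a subtree rooted at the top of that fibre. Such a set is described by one bit per kept fibre and two bits per node. The model thus has $2^{O(\kappa)}$ members, and it contains the part of $T\cap U$ in the group.

Apply Lemma 8.1 separately to the restriction of $x$ to each group, with $\theta=\epsilon/4$ and $p=1/(100M)$. Since $\log(1/p)=O(\kappa)$, the total number of rows is $O(M\kappa)=O(k)$. The output has at most $2\kappa M\le4k$ nonzero entries. Minkowski's inequality over the groups gives (8.8), and hence (2.1). The total failure probability is at most $0.05$.

Each group has $O(\kappa2^b)$ candidates, so one iteration costs $O(\kappa^32^b)$ per group. Including Step 1, the time is at most $Rk\,2^{3b}D^{O(1)}=O(kn^\gamma R)$. $\square$

## References

[1] Aref, V. and Urbanke, R. (2011). Universal rateless codes from coupled LT codes. arXiv:1108.0535.

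[2] Backurs, A., Indyk, P. and Schmidt, L. (2017). Better approximations for tree sparsity in nearly-linear time. *Proc. SODA*.

[3] Baraniuk, R., Cevher, V., Duarte, M. and Hegde, C. (2010). Model-based compressive sensing. *IEEE Trans. Inform. Theory* **56**.

[4] Breiman, L., Friedman, J., Olshen, R. and Stone, C. (1984). *Classification and Regression Trees*. Wadsworth.

[5] Cevher, V., Kapralov, M., Scarlett, J. and Zandieh, A. (2017). An adaptive sublinear-time block sparse Fourier transform. *Proc. STOC*. arXiv:1702.01286.

[6] Charikar, M., Chen, K. and Farach-Colton, M. (2004). Finding frequent items in data streams. *Theoret. Comput. Sci.* **312**.

[7] Donoho, D., Javanmard, A. and Montanari, A. (2013). Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing. *IEEE Trans. Inform. Theory* **59**.

[8] Fischer, N. and Nakos, V. (2025). $\ell_2/\ell_2$ sparse recovery via weighted hypergraph peeling. arXiv:2510.20361.

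[9] Gilbert, A., Li, Y., Porat, E. and Strauss, M. (2012). Approximate sparse recovery: optimizing time and measurements. *SIAM J. Comput.* **41**.

[10] Hegde, C., Indyk, P. and Schmidt, L. (2014). Nearly linear-time model-based compressive sensing. *Proc. ICALP*, 588–599.

[11] Huang, L., Jin, Y., Li, J. and Wang, H. (2017). Improved algorithms for structured sparse recovery. arXiv:1701.05674.

[12] Indyk, P. and Price, E. (2011). K-median clustering, model-based compressive sensing, and sparse recovery for earth mover distance. *Proc. STOC*. arXiv:1104.4674.

[13] Kudekar, S., Richardson, T. and Urbanke, R. (2012). Spatially coupled ensembles universally achieve capacity under belief propagation. arXiv:1201.2999.

[14] Kyrillidis, A. and Cevher, V. (2012). Sublinear time, approximate model-based sparse recovery for all. arXiv:1203.4746.

[15] Larsen, K. G., Nelson, J., Nguyen, H. L. and Thorup, M. (2016). Heavy hitters via cluster-preserving clustering. *Proc. FOCS*.

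[16] Linial, N. and Saks, M. (1993). Low diameter graph decompositions. *Combinatorica* **13**.

[17] Miller, G., Peng, R. and Xu, S. C. (2013). Parallel graph decompositions using random shifts. *Proc. SPAA*.

[18] Nakos, V. and Song, Z. (2019). Stronger $\ell_2/\ell_2$ compressed sensing; without iterating. *Proc. STOC*. arXiv:1903.02742.

[19] Nelson, J. and Nguyen, H. L. (2013). OSNAP: faster numerical linear algebra algorithms via sparser subspace embeddings. *Proc. FOCS*.

[20] Porat, E. and Strauss, M. (2012). Sublinear time, measurement-optimal, sparse recovery for all. *Proc. SODA*. arXiv:1012.1886.

[21] Price, E. and Woodruff, D. (2011). $(1+\epsilon)$-approximate sparse recovery. *Proc. FOCS*.

[22] Spielman, D. (1996). Linear-time encodable and decodable error-correcting codes. *IEEE Trans. Inform. Theory* **42**.

[23] Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

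[24] Yedla, A., Pfister, H. and Narayanan, K. (2011). Universality for the noisy Slepian–Wolf problem via spatial coupling. arXiv:1105.6374.
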